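\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Max Coverage and Max-$r$-SAT with Cardinality Constraints:\\ The Exact Threshold for Large $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

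\begin{document}
\maketitle

\begin{abstract}
We study Max-$r$-SAT with a bound on the number of true variables. Its monotone case is Max Coverage with every element in at most $r$ sets. For $r\ge3$, the best known approximation ratio has been the linear programming bound $1-(1-1/r)^r$, due to Ageev and Sviridenko (1999) for coverage and to Bl\"aser, Heynen, and Manthey (2008) for general clauses.

For every sufficiently large $r$ and every $\eps>0$, we give a randomized polynomial-time algorithm with ratio
\[
1-\Big(1-\frac1{r-1}\Big)^r-\eps .
\]
This matches the Unique Games hardness of Anand and Lee (2024) exactly, so it determines the approximation threshold of both problems for these $r$. The algorithm also handles any constant number of cardinality constraints. It combines the approximate kernel and blockwise conditioning that Makarychev, Pittu, and Vakilian (2025) used for Max-Cut with a Gaussian rounding in which the correlations are damped by a precisely chosen amount.

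We also show that the linear programming bound can be beaten for every $r\ge3$.
\end{abstract}

\section{Introduction}

Given a set $V$ of $n$ Boolean variables and a collection of clauses with non-negative weights, each a disjunction of at most $r$ literals on distinct variables, \emph{Max-$r$-SAT} asks for an assignment that maximizes the weight of the satisfied clauses. We identify an assignment with its set $S\subseteq V$ of true variables and write $\val(S)$ for this weight. In this work, the number of true variables is limited.

\begin{defn}[Constrained Max-$r$-SAT]
The input is a Max-$r$-SAT instance, a partition of $V$ into non-empty parts $V_1,\dots,V_c$, and positive integers $k_1,\dots,k_c$. The goal is to maximize $\val(S)$ subject to $|S\cap V_i|\le k_i$ for all $i\in[c]$. We denote the optimum by $\opt$.
\end{defn}

The case $c=1$ is known as Max-$r$-SAT-CC. If, in addition, no literal is negated, we obtain a classical covering problem.

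\begin{defn}[Max Coverage with frequency $r$]
Given a weighted hypergraph whose edges have at most $r$ vertices, and an integer $k$, find $k$ vertices that together meet edges of maximum total weight.
\end{defn}

When $r$ is unbounded, both problems have a $(1-1/e)$-approximation~\cite{NWF78,Svi01}, and this is optimal unless $\mathrm{P}=\mathrm{NP}$~\cite{Fei98}. For bounded $r$, Ageev and Sviridenko~\cite{AS99,AS04} used pipage rounding to approximate Max Coverage within
\[
\beta_r:=1-\Big(1-\frac1r\Big)^r=1-\frac1e+\frac1{2er}+O(r^{-2}).
\]
Bl\"aser, Heynen, and Manthey~\cite{BHM08} obtained $\beta_r-\eps$ for Max-$r$-SAT-CC, answering a question of Sviridenko~\cite{Svi01}.

For graphs ($r=2$), semidefinite programming does better. Feige and Langberg~\cite{FL01} beat $\beta_2=3/4$ by a small constant. Manurangsi~\cite{Man19} reached $0.92$ by running the algorithm of Raghavendra and Tan~\cite{RT12} on an approximate kernel, and Austrin and Stankovi\'c~\cite{AS19} proved an essentially matching hardness of about $0.929$ under the Unique Games Conjecture (UGC). For $r\ge3$, to our knowledge, no ratio above $\beta_r$ was known. On the negative side, Cohen-Addad, Karthik, and Lee~\cite{CKL22} proved that it is NP-hard to beat $7/8$ for $r=3$. Anand and Lee~\cite{AL24} showed that, under the UGC, it is NP-hard for every $r\ge3$ to beat
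\[
\alpha_r:=1-\Big(1-\frac1{r-1}\Big)^r=1-\frac1e+\frac3{2er}+O(r^{-2}).
\]
It has remained open where the threshold lies in the interval $[\beta_r,\alpha_r]$.

\medskip
Coverage with bounded frequency arises in committee elections in which each voter approves at most $r$ candidates and we wish to represent as many voters as possible~\cite{SF17}. Several cardinality constraints then express quotas for groups of candidates. The problem is also a source of hardness results for clustering~\cite{CKL22,AL24}.

\subsection{Our Results and Techniques}

Our main result is that the threshold equals $\alpha_r$ once $r$ is large enough.

\begin{theorem}\label{thm:main}
There is an absolute constant $r_0$ such that, for all $r\ge r_0$, $c\ge1$, and $\eps>0$, Constrained Max-$r$-SAT has a randomized algorithm that returns a feasible solution of expected value at least $(\alpha_r-\eps)\opt$. Its running time is $n^{\poly(rc/\eps)}$ times a polynomial in the input length.
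\end{theorem}

The matching lower bound already holds for Max Coverage. It is not new; we include its short proof in Section~\ref{sec:hardness} in the form that we need.

\begin{theorem}[\cite{AL24}]\label{thm:hard}
Assume the UGC. For every $r\ge3$ and $\eps>0$, it is NP-hard to approximate Max Coverage with frequency $r$ within $\alpha_r+\eps$.
\end{theorem}

Thus, assuming the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, both problems have approximation threshold exactly $\alpha_r$ for all $r\ge r_0$. A proof of the UGC was recently announced~\cite{OAI26}; our algorithms do not depend on it.

We have not computed $r_0$, and we do not determine the threshold for $3\le r<r_0$. Some lower bound on $r$ is necessary, since $\alpha_2=1$. For the remaining values of $r$, we still improve on the previous ratio.

\begin{theorem}\label{thm:all}
For every $r\ge3$ there is $g_r>0$ such that, for every fixed $c$, Constrained Max-$r$-SAT has a randomized polynomial-time $(\beta_r+g_r)$-approximation algorithm.
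\end{theorem}

\paragraph{Our Techniques.}
We follow the approach that Makarychev, Pittu, and Vakilian~\cite{MPV25} developed for Max-Cut with several cardinality constraints. They keep only the highest-degree vertices of each part, so that every budget becomes a constant fraction of its part. They then condition a Lasserre solution, as in~\cite{BRS11,RT12}, until the average correlation inside each part is small. A rounding that preserves marginals now nearly respects the budgets, and a random correction makes its output feasible. Degree-based kernels for coverage appear earlier in~\cite{SF17,Man19}, and kernels for cardinality-constrained satisfiability are studied in~\cite{Man25}. In Sections~\ref{sec:kernel} and~\ref{sec:alg} we adapt this approach to clauses. What remains is a question about rounding a single clause, and our main contribution is the answer to that question.

\smallskip
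Let $p=1/(r-1)$, and consider two distributions for the set of true literals of a clause. The first is uniform on singletons. Here independent rounding gives only $\beta_r$, so the rounding must exploit the negative correlations. The second, $\nu^*$, picks each singleton with probability $p-p^2$ and the whole clause with probability $p^2$. It is pairwise independent, so Gaussian rounding sees no correlation and gives exactly $\alpha_r$. Moving more probability to the whole clause raises the marginals, which helps, but creates positive correlations, which hurt.

We therefore mix the SDP Gaussians with independent noise, as in outward rotations and $\mathrm{RPR}^2$ rounding~\cite{Zwi99,FL06}. The amount of noise depends on the marginal of the variable and is chosen so that $\nu^*$ is a stationary point of the rounding probability. We then show that $\nu^*$ is the worst case. For distributions that resemble $\nu^*$, we use a Taylor expansion whose second-order term has the right sign. For all others, Gaussian comparison and H\"older's inequality reduce the claim to an inequality for one lognormal variable.

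\subsection{Preliminaries}

\paragraph{Notation.}
We write $\Phi$ and $\varphi$ for the standard normal distribution function and density. Let $t(x)=\Phi^{-1}(1-x)$, with $t(0)=\infty$ and $t(1)=-\infty$. For a vector $x$, let $x(U)=\sum_{i\in U}x_i$. As usual, we ignore the negligible errors from solving SDPs and sampling Gaussians with finite precision.

\paragraph{Gaussian Facts.}
We use the following standard facts. Let $G,G'$ be jointly Gaussian standard normal variables with correlation $\rho$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:cov} $|\Cov(a(G),b(G'))|\le|\rho|\sqrt{\Var a(G)\Var b(G')}$ for bounded $a,b$, and $\Var a(G)\le\EE\,a'(G)^2$ for smooth $a$.
\item\label{g:mills} $\varphi(t)=(1+o(1))\,t\,(1-\Phi(t))$ as $t\to\infty$.
\item\label{g:interp} Let $\rho(s)$ be a line segment of correlation matrices, and let $G^s$ be a centered Gaussian vector with covariance $\rho(s)$. If $F$ is smooth and bounded with bounded derivatives, then $\frac{d}{ds}\EE F(G^s)=\sum_{i<j}\rho_{ij}'(s)\,\EE\,\partial_i\partial_jF(G^s)$.
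\end{enumerate}

\paragraph{Damped Threshold Rounding.}
A \emph{damping function} is a map $\gamma:[0,1]\to[0,1)$ such that $\gamma(x)=\gamma(1-x)$, and $\gamma(x)=0$ for $x<1/(7r)$. The rounding takes marginals $x_v$ and a positive semidefinite matrix $C$ with $C_{vv}=x_v(1-x_v)$. Put $\gamma_v=\gamma(x_v)$, and call $v$ \emph{active} if $\gamma_v>0$. Sample a centered Gaussian vector $Z$ with covariance $C$. Let $G_v=Z_v/\sqrt{C_{vv}}$ for active $v$, and $G_v=0$ otherwise. With independent standard normals $G_v'$, set $v$ to true if
\begin{equation}\label{eq:round}
\gamma_vG_v+\sqrt{1-\gamma_v^2}\,G'_v\ge t(x_v).
\end{equation}
This happens with probability exactly $x_v$. Since $\gamma(1-x)=\gamma(x)$ and $t(1-x)=-t(x)$, a negated variable obeys the same rule with its own marginal and covariances. So we may treat all literals alike.

\paragraph{Rounding One Clause.}
We pad each clause to length $r$ with literals that are always false. Let $\nu$ be a distribution of a random set $T\subseteq[r]$ of true literals, and put
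\[
x_i=\PP[i\in T],\qquad x_{ij}=\PP[i,j\in T],\qquad C_{ij}=x_{ij}-x_ix_j,\qquad q=\PP[T\ne\emptyset].
\]
Let $N$ be the probability that rounding $(x,C)$ makes all $r$ literals false. Averaging over the $G_i'$ gives
\begin{equation}\label{eq:N}
N=\EE\prod_{i\in[r]}\big(1-Y_i(G_i)\big),\qquad Y_i=Y_{x_i,\gamma_i},\qquad Y_{x,\gamma}(g):=\Phi\bigg(\frac{\gamma g-t(x)}{\sqrt{1-\gamma^2}}\bigg).
\end{equation}
An inactive literal has $Y_i\equiv x_i$. For active $i,j$, we write $\rho_{ij}=C_{ij}/\sqrt{C_{ii}C_{jj}}$ for the correlation of $G_i$ and $G_j$. For $0<x<1$ and a standard normal $G$, differentiating the identity $\EE Y_{x,\gamma}(G+a)=\Phi(\gamma a-t)$ at $a=0$, where $t=t(x)$, gives
\begin{equation}\label{eq:hermite}
\EE Y_{x,\gamma}(G)=x,\qquad \EE Y_{x,\gamma}'(G)=\gamma\varphi(t),\qquad \EE Y_{x,\gamma}''(G)=\gamma^2t\varphi(t).
\end{equation}

\begin{defn}[$\alpha$-good]
A damping function is \emph{$\alpha$-good} if $N\le1-\alpha q$ for every distribution $\nu$ on subsets of $[r]$.
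\end{defn}

\section{Approximate Kernel for Constrained Max-$r$-SAT}\label{sec:kernel}

Let $\deg(v)$ be the total weight of the clauses that contain $v$ or its negation.

\paragraph{Kernel Procedure.}\mbox{}\\
\textbf{Input:} An instance of Constrained Max-$r$-SAT and $0<\eps\le1/2$.\\
\textbf{Output:} Sets $H_i\subseteq V_i$ and their union $H$.
\begin{enumerate}
\item For each $i\in[c]$, let $H_i$ consist of the $\min\{|V_i|,\,k_i+\lceil rk_i/\eps\rceil\}$ variables of largest degree in $V_i$.
\item Fix every variable outside $H$ to false.
\end{enumerate}
Note that $|H_i|\le2rk_i/\eps$. Let $W$ be the total weight of the clauses that contain a negated variable or a variable of $H$. No other clause can be satisfied by a subset of $H$.

\begin{theorem}\label{thm:kernel}
Some feasible $S\subseteq H$ has $\val(S)\ge(1-5\eps)\opt$. Moreover, $W\le(3r/\eps)\opt$.
\end{theorem}

\begin{proof}
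The all-false assignment is feasible, so the clauses with a negated variable weigh at most $\opt$. Choosing $\min\{k_i,|H_i|\}$ random variables from each $H_i$ selects every variable of $H$ with probability at least $\eps/(2r)$. Hence the remaining clauses counted in $W$ weigh at most $(2r/\eps)\opt$. This proves the second claim.

For the first claim we use a random exchange, as in~\cite{Man19}. Let $S^*$ be optimal and $S_0=S^*\cap H$. In each part, replace the variables of $S^*\setminus H$ by equally many variables chosen uniformly from $H_i\setminus S^*$. Let $R$ be the set of new variables, so that $S_0\cup R$ is feasible. If anything is replaced in $V_i$, then $|H_i\setminus S^*|\ge rk_i/\eps$. Therefore, for $u\ne v$,
\[
\PP[v\in R]\le\eps/r,\qquad \PP[u,v\in R]\le(\eps/r)\,\PP[v\in R].
\]
By the choice of $H$, we always have $\sum_{v\in R}\deg(v)\ge\sum_{v\in S^*\setminus H}\deg(v)\ge\opt-\val(S_0)$.

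Let $\cA$ consist of the clauses that are satisfied by $S_0$ or contain a negated variable, and let $\cB$ consist of the rest. Split $\deg=\deg_\cA+\deg_\cB$ accordingly. The weight of $\cA$ is at most $2\opt$, so $\EE\sum_{v\in R}\deg_\cA(v)\le2\eps\opt$. This also bounds the expected weight lost by adding $R$ to $S_0$. By inclusion--exclusion, a clause of $\cB$ becomes satisfied with probability at least $(1-\eps)\sum_v\PP[v\in R]$, where the sum is over its variables. So the expected gain is at least
\[
(1-\eps)\,\EE\sum_{v\in R}\deg_\cB(v)\ge(1-\eps)(\opt-\val(S_0))-2\eps\opt .
\]
Altogether, $\EE\val(S_0\cup R)\ge(1-5\eps)\opt$.
\end{proof}

\section{Constant Number of Constraints}\label{sec:alg}

In this section, we turn any $\alpha$-good damping function into an $(\alpha-6\eps)$-approximation algorithm.

\subsection{Algorithm}\label{sec:algorithm}

\textbf{Input:} An instance with $r\ge2$, a damping function $\gamma$, and $0<\eps\le1/2$.\\
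\textbf{Output:} A set $S$ with $|S\cap V_i|\le k_i$ for all $i\in[c]$.
\begin{enumerate}[leftmargin=*]
\item \textbf{(Preprocessing)} Compute the kernel $H$, and set $L=\lceil(6r^3c^2/\eps^3)^4\rceil$.
\item \textbf{(SDP and Conditioning)} Solve the level-$(L+r)$ relaxation of Section~\ref{sec:sdp}. Let $\pi$ be the distribution that picks a uniform $i\in[c]$ and then a uniform variable of $H_i$. Pick $j\in\{0,\dots,L-1\}$ uniformly and draw $j$ variables independently from $\pi$. Sample their values from the SDP solution and condition on these values. Let $x$ and $C$ be the resulting marginals and covariance matrix.
\item \textbf{(Rounding)} Apply rule~\eqref{eq:round} to obtain a set $\widehat S\subseteq H$.
\item \textbf{(Correction)} For each $i$, delete $e_i=(|\widehat S\cap H_i|-k_i)_+$ uniformly random variables from $\widehat S\cap H_i$. Return the resulting set $S$.
\end{enumerate}

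\subsection{Lasserre SDP}\label{sec:sdp}

A level-$\ell$ solution consists of consistent distributions $\mu_U$ of Boolean variables $(X_v)_{v\in U}$, one for each $U\subseteq H$ with $|U|\le\ell$. We impose two conditions for every assignment of positive probability to at most $\ell-2$ variables. Conditioned on this assignment,
\begin{enumerate}
\item the covariance matrix of $(X_v)_{v\in H}$ is positive semidefinite, and
\item $\sum_{v\in H_i}\PP[X_v=1]\le k_i$ for every $i\in[c]$.
\end{enumerate}
The objective is the weighted sum, over all clauses, of the probability that the clause is satisfied under its local distribution. After writing the first condition in terms of second moments and clearing denominators, this is an SDP of size $|H|^{O(\ell)}$. It is a part of the usual Lasserre relaxation, and every feasible $S\subseteq H$ gives a solution of value $\val(S)$.

\subsection{Analysis}

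\begin{theorem}\label{thm:reduction}
If $\gamma$ is $\alpha$-good, then the algorithm returns a feasible $S$ with $\EE\val(S)\ge(\alpha-6\eps)\opt$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:kernel}, the SDP value is at least $(1-5\eps)\opt$, and conditioning preserves it in expectation. After conditioning, every clause still has a local distribution that is consistent with $x$ and $C$. Since $\gamma$ is $\alpha$-good, $\EE\val(\widehat S)\ge\alpha(1-5\eps)\opt$.

Fix the outcome of Step 2. We claim that the indicators of $u\in\widehat S$ and $v\in\widehat S$ have covariance at most $4r|C_{uv}|$. For $u=v$ the covariance is $C_{vv}$. For $u\ne v$ it is zero unless both variables are active. In that case $C_{uu},C_{vv}\ge1/(14r)$, and the claim follows from~\ref{g:cov}. The mean of $|\widehat S\cap H_i|$ is at most $k_i$, so the mean of $e_i$ is at most the standard deviation of $|\widehat S\cap H_i|$. Averaging over Step 2 with Lemma~\ref{lem:condition} below and Jensen's inequality gives
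\[
\frac{\EE e_i}{k_i}\le\frac{|H_i|}{k_i}\Big(4r\,\EE\,\EE_{u,v\in H_i}|C_{uv}|\Big)^{1/2}\le\frac{2r}{\eps}\cdot\frac{\sqrt{rc}}{L^{1/4}} .
\]
Each clause satisfied by $\widehat S$ has a true literal, and Step 4 makes this literal false with probability at most $\sum_ie_i/k_i$. So the expected loss is at most $W\sum_i\EE e_i/k_i$. By Theorem~\ref{thm:kernel} and the choice of $L$, this is at most $\eps\opt$.
\end{proof}

\begin{lemma}\label{lem:condition}
After Step 2, $\EE\,\EE_{u,v\in H_i}C_{uv}^2\le c^2/(16L)$ for every $i\in[c]$.
\end{lemma}

\begin{proof}
The quantity $\EE_{v\sim\pi}\Var(X_v)$ lies in $[0,1/4]$. Conditioning on a non-constant $X_u$ lowers the expected variance of $X_v$ by $C_{uv}^2/\Var(X_u)\ge4C_{uv}^2$, and a constant $X_u$ has $C_{uv}=0$. Summing over $L$ steps and averaging over $j$ gives $\EE\,\EE_{u,v\sim\pi}C_{uv}^2\le1/(16L)$. Two samples from $\pi$ both lie in $H_i$ with probability $1/c^2$.
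\end{proof}

\section{Long Clauses}\label{sec:long}

We now construct an $\alpha_r$-good damping function for large $r$. Throughout this section $p=1/(r-1)$, so $rp=1+p$ and $1-\alpha_r=(1-p)^r$. Constants in $O(\cdot)$ are absolute, and $o(1)$ denotes a quantity that tends to zero as $r\to\infty$, uniformly in $\nu$.

\subsection{Damping Function}

Define
\[
f(z)=\begin{cases}\sqrt{ze^{1-z}}&\text{if }1/7\le z<3/4,\\ 1&\text{if }3/4\le z\le7,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad \lambda=\frac{2p}{(1-p)^2}.
\]
For $0<x\le1/2$, let
\begin{equation}\label{eq:gamma}
\gamma(x)=f(x/p)\,\sqrt{\lambda x(1-x)}\;\frac{1-x}{\varphi(t(x))}.
\end{equation}
Set $\gamma(0)=0$ and $\gamma(1-x)=\gamma(x)$. For $z=x/p\in[1/7,7]$, we have $t(x)\to\infty$, and~\ref{g:mills} gives
\begin{equation}\label{eq:gammat}
\gamma(x)\,t(x)=(1+o(1))f(z)\sqrt{2/z}.
\end{equation}
In particular $\gamma=o(1)$, so $\gamma$ is a damping function for large $r$.

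\begin{theorem}\label{thm:good}
For all sufficiently large $r$, the damping function~\eqref{eq:gamma} is $\alpha_r$-good.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction} with this damping function and accuracy $\eps/6$. The running time is dominated by the SDP.
\end{proof}

The proof of Theorem~\ref{thm:good} uses three one-dimensional lemmas, which we prove in Appendix~\ref{sec:omitted}. For a standard normal $G$, let $Q_\tau(G)=\exp(\sqrt\tau\,G-\tau/2)$.

\begin{lemma}\label{lem:Y}
Let $x=pz$ with $z\in[1/7,7]$, let $\theta\in[0,1]$, and let $Y=Y_{x,\gamma(x)\sqrt\theta}$.
\begin{enumerate}[label=(\alph*)]
\item $|Y^{(j)}(g)|\le O(p)\,e^{O(|g|)}$ for $j=1,2,3$, and $\EE Y(G)^2=O(p^2)$.
\item $\EE|Y(G)/x-Q_\tau(G)|=o(1)$ uniformly in $z$ and $\theta$, where $\tau=2f(z)^2\theta/z$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lognormal}
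For $z\in[1/7,7]$ and $s\in[0,z]$, let $\tau=2f(z)^2s/z^2$, and define $h(z,s)$ by
\[
\EE e^{-zQ_\tau(G)}=e^{-z+s-h(z,s)}.
\]
Then $h\ge0$, and for each $s_0>0$ the function $h$ is bounded away from zero on the set where $s\ge s_0$.
\end{lemma}

\begin{lemma}\label{lem:f}
There is $\zeta_0>0$ such that $2z(1-f(z))\le(\frac12-\zeta_0)(z-1)^2$ for all $z\ge0$. Moreover, if $f(z)<1$, then $f(z)\le0.99$ and $|z-1|\ge1/4$. Finally, $|zf(z)-1|\le4|z-1|$ for all $z\ge0$.
\end{lemma}

\subsection{Analysis}

Fix a distribution $\nu$. If some $x_i\ge\alpha_r$, then $N\le1-x_i\le1-\alpha_rq$. We therefore assume from now on that all $x_i<\alpha_r$. Put $z_i=x_i/p$ and $f_i=f(z_i)$. For large $r$, the set of active literals is then $A=\{i:z_i\in[1/7,7]\}$, and $x(A)\le7rp\le8$. Let
\[
\delta=1-q,\qquad \eta=\EE(|T|-1)_+,\qquad\text{so that}\qquad x([r])=q+\eta .
\]

\begin{proof}[Proof of Theorem~\ref{thm:good}]
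First suppose that $q$ is small. Since every $x_i\le q$ and $x([r])\ge q$, there is a set $U$ with $q\le x(U)\le2q$. Distinct literals $i,j$ are both rounded to true with probability $\EE Y_iY_j=O(x_ix_j)$. Indeed, this follows from Lemma~\ref{lem:Y}(a) and Cauchy--Schwarz if both are active, and from independence otherwise. Inclusion--exclusion on $U$ gives $1-N\ge q-O(q^2)$. This is at least $\alpha_rq$ whenever $q\le q_0$, for an absolute constant $q_0>0$.

Next, take $\eta_0$ from Lemma~\ref{lem:near} below. That lemma settles the case $\delta,\eta\le\eta_0$.

In the remaining case, $q\ge q_0$ and $\max\{\delta,\eta\}>\eta_0$. We have $e^{-q}\le1-(1-1/e)q$ on $[0,1]$, with a gap that is bounded away from zero on $[q_0,1-\eta_0]$. So Lemma~\ref{lem:far} gives $N\le1-(1-1/e)q-\zeta'+o(1)$ for an absolute constant $\zeta'>0$, whether $\delta>\eta_0$ or $\eta>\eta_0$. Since $\alpha_r=1-1/e+o(1)$, the theorem follows.
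\end{proof}

\subsection{Far from the Tight Distribution}

\begin{lemma}\label{lem:far}
We have $N\le e^{-q}+o(1)$. Moreover, for each $\eta_0>0$ there is $\zeta>0$ such that $N\le e^{-q-\zeta}+o(1)$ whenever $\eta\ge\eta_0$.
\end{lemma}

\begin{proof}
Let $I=[r]\setminus A$. By~\eqref{eq:N}, $N\le e^{-x(I)}\,\EE\prod_{i\in A}(1-Y_i(G_i))$. If $x(I)\ge2$, then $N\le e^{-q-1}$ and we are done. So assume that $x([r])\le10$.

Call $T$ \emph{large} if $|T|>\sqrt r$. Put $\sigma_i=\PP[i\in T,\ T\text{ large}]$ and $x'_{ij}=\PP[i,j\in T,\ T\text{ not large}]$. Then
\begin{equation}\label{eq:sigma}
\sigma(A)\le\eta+\PP[T\text{ large}]\le\eta+10/\sqrt r,\qquad \sum_{i\ne j}x'_{ij}\le10\sqrt r .
\end{equation}
For $i\in A$, let $\theta_i=\sigma_i/x_i\in[0,1]$. Since $C_{ij}\le x_{ij}\le\sqrt{\sigma_i\sigma_j}+x'_{ij}$, distinct active literals satisfy
\[
\rho_{ij}\le\sqrt{\theta_i\theta_j}+O(p+x'_{ij}/p).
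\]

We compare $(G_i)$ with $G_i^*=\sqrt{\theta_i}\,G+\sqrt{1-\theta_i}\,G_i''$, where $G$ and the $G_i''$ are independent standard normals. Along the segment between the two correlation matrices, each mixed derivative $\EE[Y_i'Y_j'\prod_{l\ne i,j}(1-Y_l)]$ is non-negative, and it is $O(p^2)$ by Lemma~\ref{lem:Y}(a). So by~\ref{g:interp} and~\eqref{eq:sigma},
\[
\EE\prod_{i\in A}(1-Y_i(G_i))-\EE\prod_{i\in A}(1-Y_i(G_i^*))\le O(p^2)\sum_{i\ne j}\big(p+x'_{ij}/p\big)=o(1).
\]
Given $G$, the variables $Y_i(G_i^*)$ are independent with means $Y_{x_i,\gamma_i\sqrt{\theta_i}}(G)$. Let $\tau_i=2f_i^2\theta_i/z_i$. We use $1-y\le e^{-y}$ and Lemma~\ref{lem:Y}(b), and then $x_i\ge z_i/r$ and H\"older's inequality:
\[
\EE\prod_{i\in A}(1-Y_i(G_i^*))\le\EE\exp\Big(-\sum_{i\in A}x_iQ_{\tau_i}(G)\Big)+o(1)\le\prod_{i\in A}\big(\EE e^{-z_iQ_{\tau_i}(G)}\big)^{1/r}+o(1).
\]
Now apply Lemma~\ref{lem:lognormal} with $s_i=z_i\theta_i=\sigma_i/p$. Since $\frac1r\sum_Az_i=x(A)+o(1)$ and $\frac1r\sum_As_i=\sigma(A)+o(1)$, we obtain
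\[
N\le\exp\Big(-q-(\eta-\sigma(A))-\frac1r\sum_{i\in A}h(z_i,s_i)\Big)+o(1).
\]
The first claim follows from~\eqref{eq:sigma} and $h\ge0$. Suppose that $\eta\ge\eta_0$. If $\sigma(A)\le\eta_0/2$, the second claim is immediate. Otherwise $\sum_As_i>\eta_0(r-1)/2$. As $s_i\le7$, at least $\Omega(\eta_0r)$ indices have $s_i\ge\eta_0/4$, and Lemma~\ref{lem:lognormal} bounds $\frac1r\sum_Ah(z_i,s_i)$ away from zero.
\end{proof}

\subsection{Near the Tight Distribution}

Here we cannot afford an additive $o(1)$, because $\nu^*$ has $N=1-\alpha_rq$. We measure all errors against two quantities that vanish at $\nu^*$:
\[
D=\sum_i(x_i-p)^2,\qquad \Lambda=r\eta-\sum_{i\ne j}f_if_jx_{ij}.
\]
Sums over $i\ne j$ range over ordered pairs in $[r]$, and $\avg{\cdot}$ denotes the average over these pairs. Note that
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda_0+\sum_{i\ne j}(1-f_if_j)x_{ij},\qquad\text{where }\ \Lambda_0:=r\eta-\sum_{i\ne j}x_{ij}=\EE\big[(|T|-1)_+(r-|T|)\big]\ge0 .
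\end{equation}
We also set
\[
N_0=\prod_i(1-x_i),\qquad \Theta=\lambda\sum_{i<j}f_if_jC_{ij},\qquad \cE=\eta\,p\Lambda+pD .
\]
Here $N_0$ is the value of $N$ for independent rounding, and $\Theta$ will be the first-order correction to $\ln N$.

\begin{lemma}\label{lem:near}
There is an absolute constant $\eta_0>0$ such that, for large $r$, if $\delta,\eta\le\eta_0$ then $N\le1-\alpha_rq$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:first} and~\ref{lem:taylor} below give
\[
\ln N\le\ln(1-\alpha_r)+1.1\delta-p\Lambda-\tfrac{\zeta_0}2D+O(\eta\,p\Lambda+pD).
\]
For small $\eta_0$ and large $r$, the negative terms absorb the error. For $\eta_0\le0.1$ we conclude that $N\le(1-\alpha_r)e^{1.1\delta}\le(1-\alpha_r)(1+1.5\delta)$. Since $\alpha_r\ge0.6$, this is at most $1-\alpha_r+\alpha_r\delta=1-\alpha_rq$.
\end{proof}

The next lemma explains the choice of $\lambda$.

\begin{lemma}\label{lem:first}
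For large $r$, $\ \ln N_0+\Theta\le\ln(1-\alpha_r)+1.1\delta-p\Lambda-\frac{\zeta_0}2D$.
\end{lemma}

\begin{proof}
Let $d=\sum_i(x_i-p)$, so that $x([r])=rp+d$ and $\eta=p+d+\delta$. The second derivative of $\ln(1-x)$ is at most $-1$ on $[0,1)$. Hence
\begin{equation}\label{eq:N0}
\ln N_0\le r\ln(1-p)-\frac d{1-p}-\frac D2 .
\end{equation}
Put $\xi_i=f_ix_i$. By Lemma~\ref{lem:f}, $\sum_i(\xi_i-p)^2\le16D$ and $2\sum_i(x_i-\xi_i)\le(\frac12-\zeta_0)D/p$. Expanding around $p$ and using $(r-1)p=1$,
\[
\sum_{i\ne j}\xi_i\xi_j=\Big(\sum_i(\xi_i-p)\Big)^2-\sum_i(\xi_i-p)^2+2\sum_i\xi_i-rp\ \ge\ rp+2d-\Big(\frac12-\zeta_0\Big)\frac Dp-16D .
\]
Therefore
\[
\sum_{i\ne j}f_if_jC_{ij}=r\eta-\Lambda-\sum_{i\ne j}\xi_i\xi_j\le(r-2)d+r\delta-\Lambda+\Big(\frac12-\zeta_0\Big)\frac Dp+16D .
\]
Multiply by $\lambda/2=p/(1-p)^2$. Since $(r-2)p=1-p$, we get
\[
\Theta\le\frac d{1-p}+\frac{rp\delta-p\Lambda+(\frac12-\zeta_0+16p)D}{(1-p)^2}.
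\]
The terms in $d$ cancel exactly when we add~\eqref{eq:N0}, and the lemma follows.
\end{proof}

To control the higher-order terms, we show that the rescaled covariances are nearly constant. Let
\[
K_{ij}=\frac{\lambda}{p^2}f_if_jC_{ij},\qquad \kappa=\frac\lambda p(\eta-p),\qquad B=\{i:f_i<1\}.
\]
We have $\lambda/p=2+o(1)$. Also $K_{ij}=O(1)$, because $|C_{ij}|\le\sqrt{x_ix_j}\le7p$ for active $i,j$.

\begin{lemma}\label{lem:flat}
$\avg{(K_{ij}-\kappa)^2}=O(\cE)$ and $\kappa^2|B|/r=O(\cE)$.
\end{lemma}

\begin{proof}
Let $T,T'$ be independent samples from $\nu$, with sizes $a\le a'$ in some order. If $a\ge2$, then
\[
a(a-1)=rp(a-1)^2+p(a-1)(r-a)\le rp(a-1)(a'-1)+p(a-1)(r-a)(a'-1).
\]
The number of ordered pairs of distinct elements in $T\cap T'$ is at most $a(a-1)$, and it is zero if $a\le1$. Its expectation is $\sum_{i\ne j}x_{ij}^2$. Summing over both orders in the last term gives
\[
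\sum_{i\ne j}x_{ij}^2\le rp\eta^2+2p\eta\Lambda_0 .
\]
For weights $w_{ij}\in[0,1]$, put $\Lambda(w)=r\eta-\sum_{i\ne j}w_{ij}x_{ij}\ge\Lambda_0$. Then
\[
\sum_{i\ne j}(w_{ij}x_{ij}-p\eta)^2\le rp\eta^2+2p\eta\Lambda_0-2p\eta\big(r\eta-\Lambda(w)\big)+rp\eta^2\le4p\eta\Lambda(w).
\]
Dividing by $r(r-1)\ge p^{-2}$, we obtain
\begin{equation}\label{eq:flat}
\avg{(w_{ij}x_{ij}-p\eta)^2}\le4p^3\eta\Lambda(w).
\end{equation}

With $\xi_i=f_ix_i$ as before, write
\[
K_{ij}-\kappa=\frac\lambda{p^2}\Big[(f_if_jx_{ij}-p\eta)-(\xi_i\xi_j-p^2)\Big].
\]
The first term in brackets has mean square $O(p^3\eta\Lambda)$ by~\eqref{eq:flat}. Since $\xi_i\le7p$, the second has absolute value at most $7p(|\xi_i-p|+|\xi_j-p|)$, so its mean square is $O(p^3D)$. As $\lambda/p^2=O(1/p)$, the first claim follows.

For the second claim, let $w_{ij}=1$ if $i,j\notin B$ and $w_{ij}=0$ otherwise. By Lemma~\ref{lem:f}, $1-w_{ij}\le100(1-f_if_j)$, so $\Lambda(w)\le100\Lambda$ by~\eqref{eq:Lambda}. The pairs with $i\in B$ contribute $p^2\eta^2|B|/r$ to the left side of~\eqref{eq:flat}. Hence $\eta^2|B|/r=O(\eta\,p\Lambda)$. Each $i\in B$ also has $|x_i-p|\ge p/4$, so $p^2|B|/r=O(pD)$. Finally, $\kappa^2=O(\eta^2+p^2)$.
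\end{proof}

\begin{lemma}\label{lem:taylor}
If $\eta$ is at most a sufficiently small absolute constant and $r$ is large, then $N\le N_0\,e^{\Theta+O(\cE)}$.
\end{lemma}

\begin{proof}
For $i\in A$, let $F_i=(1-Y_i)/(1-x_i)$, so that $\EE F_i=1$. For $s\in[0,1]$, let $\Psi(s)=\EE\prod_{i\in A}F_i(G_i^s)$, where the $G_i^s$ are jointly Gaussian standard normals with pairwise correlations $s\rho_{ij}$. Then $\Psi(0)=1$ and $N=N_0\Psi(1)$. We compute the derivatives of $\Psi$ by~\ref{g:interp}. Below, $e$ ranges over unordered pairs of active literals. Recall that $K_{ij}=0$ unless both $i$ and $j$ are active.

\smallskip
\emph{First derivative.} By~\eqref{eq:hermite} and~\eqref{eq:gamma}, $\EE F_i'=-f_i\sqrt{\lambda C_{ii}}$. Thus $\rho_{ij}\,\EE F_i'\,\EE F_j'=p^2K_{ij}$, and
\[
\Psi'(0)=p^2\sum_eK_e=\Theta .
\]

\smallskip
\emph{Second derivative.} For $i\in A$, define $b_i$ by $\EE F_i''=(1-b_i/p)(\EE F_i')^2$. Put $b_i=0$ for $i\notin A$. By~\eqref{eq:hermite} and~\ref{g:mills}, for $i\in A$,
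\[
b_i=p\Big(1+\frac{t(x_i)(1-x_i)}{\varphi(t(x_i))}\Big)=\frac{1+o(1)}{z_i}.
\]
At $s=0$ the coordinates are independent, so $\Psi''(0)=p^4\sum_{e,e'}K_eK_{e'}\prod_{i\in e\cap e'}(1-b_i/p)$. Expanding the product gives the identity
\[
\Psi''(0)-\Theta^2=-p\sum_ib_i\Big(p\sum_{j\ne i}K_{ij}\Big)^2+p^2\sum_{i<j}b_ib_jK_{ij}^2 .
\]
All $b_i$ lie in $[0,8]$. By Lemma~\ref{lem:flat} and Cauchy--Schwarz, replacing every $K_{ij}$ by $\kappa$ changes the right side by $O(|\kappa|\sqrt\cE+\cE)$. With $m=p\sum_ib_i=O(1)$, we get
\[
\Psi''(0)-\Theta^2\le-\Big(m-\frac{m^2}2\Big)\kappa^2+O(|\kappa|\sqrt\cE+\cE).
\]
Suppose that $|B|\le r/100$. Every $i\notin B$ has $z_i\in[3/4,7]$, so $0.1\le m\le1.5$ and $m-m^2/2\ge0.09$. If instead $|B|>r/100$, then $\kappa^2=O(\cE)$ by Lemma~\ref{lem:flat}. In both cases, the AM--GM inequality gives
\begin{equation}\label{eq:second}
\Psi''(0)\le\Theta^2-\kappa^2/20+O(\cE).
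\end{equation}

\smallskip
\emph{Third derivative.} The derivative $\Psi'''(s)$ is a sum over triples $(e_1,e_2,e_3)$. Consider a triple that involves $v\le6$ distinct literals. Each of them is differentiated between one and three times, and the product of the other factors is at most $\prod_{i\in A}(1-x_i)^{-1}=O(1)$. Also $|\rho_e|=O(|K_e|)$, since $f\ge f(1/7)>0$ on $[1/7,7]$. By Lemma~\ref{lem:Y}(a) and H\"older's inequality, the term is therefore
\[
O\big(p^v|K_{e_1}K_{e_2}K_{e_3}|\big)=O\big(p^v(|K_{e_1}|^3+|K_{e_2}|^3+|K_{e_3}|^3)\big).
\]
There are $O(1)$ intersection patterns, and a given pair lies in $O(r^{v-2})$ triples on $v$ literals. Hence $|\Psi'''(s)|=O(\avg{|K_{ij}|^3})$. Since $K_{ij}$ and $\kappa$ are bounded, Lemma~\ref{lem:flat} gives $\avg{|K_{ij}|^3}=O(|\kappa|^3+\cE)$.

\smallskip
Finally, $\Theta=\frac{rp}2\avg{K_{ij}}$. So $\Theta=O(1)$, and $|\Theta|^3=O(|\kappa|^3+\cE)$ by Jensen's inequality. Taylor's theorem and~\eqref{eq:second} give
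\[
\Psi(1)\le1+\Theta+\frac{\Theta^2}2-\frac{\kappa^2}{40}+O(|\kappa|^3+\cE)\le e^\Theta-\frac{\kappa^2}{40}+O(|\kappa|^3+\cE).
\]
As $|\kappa|=O(\eta+p)$ is small, the term $-\kappa^2/40$ absorbs $O(|\kappa|^3)$. Thus $\Psi(1)\le e^\Theta+O(\cE)\le e^{\Theta+O(\cE)}$.
\end{proof}

\section{Arbitrary Clause Length}

In this section, $r\ge3$ is any fixed integer.

\subsection{Approximation Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\gamma(x)=\gamma_0$ for $x\in[\frac1{2r},1-\frac1{2r}]$ and $\gamma(x)=0$ otherwise, where $0<\gamma_0\le1/2$ is a small constant. By Theorem~\ref{thm:reduction}, it suffices to show that $\gamma$ is $(\beta_r+2g_r)$-good for some $g_r>0$.

If $q<1/(2r)$, no literal is active, and $1-N\ge1-e^{-q}\ge\frac{11}{12}q$. This suffices, since $\beta_r\le19/27$.

Now consider the compact set of distributions with $q\ge1/(2r)$. The $j$-th derivative of $Y_i$ is $O(\gamma_0^j)$ for $j\le2$. So~\ref{g:interp} and~\eqref{eq:hermite} give
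\[
N=\prod_i(1-x_i)+\gamma_0^2\sum_{\substack{i<j\\ \text{active}}}\rho_{ij}\,\varphi(t(x_i))\varphi(t(x_j))\prod_{l\ne i,j}(1-x_l)+O_r(\gamma_0^4).
\]
The continuous function $J=1-\prod_i(1-x_i)-\beta_rq$ satisfies $J\ge1-(1-q/r)^r-\beta_rq\ge0$, by AM--GM and concavity. Equality forces $q=1$ and $x_i=1/r$ for all $i$, so $J$ vanishes only at the uniform distribution on singletons. At that distribution, all literals are active and $\rho_{ij}=-1/(r-1)$. Hence the coefficient of $\gamma_0^2$ is at most some $-a<0$ on an open neighborhood of it. Outside this neighborhood, $J\ge b$ for some $b>0$. Therefore
\[
1-N-\beta_rq\ge\min\{a\gamma_0^2-O_r(\gamma_0^4),\ b-O_r(\gamma_0^2)\},
\]
which is a positive constant for small $\gamma_0$.
\end{proof}

\subsection{Hardness Result}\label{sec:hardness}

We recall the argument of~\cite{AL24}, which follows~\cite{KKMO07,AM09}. A Unique Games instance is a biregular bipartite graph on $U\cup U'$ with a permutation $\pi_{uv}$ of $[R]$ on each edge. A labeling $\ell$ satisfies the edge $uv$ if $\ell(u)=\pi_{uv}(\ell(v))$. The UGC~\cite{Kho02,KR08} states that for every $\zeta>0$ there is $R$ for which it is NP-hard to distinguish instances of value at least $1-\zeta$ from instances of value at most $\zeta$.

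We use the following theorem of Mossel~\cite{Mos10,AM09}. Let $\Omega$ be finite, and let $\omega$ be a pairwise independent distribution on $\Omega^r$ with uniform marginals and full support. For every $\eps>0$ there are $d$ and $\tau>0$, independent of $R$, with this property. If all degree-$d$ influences of $g:\Omega^R\to[0,1]$ are at most $\tau$, then $|\EE\prod_{j\in[r]}g(y^j)-(\EE g)^r|\le\eps/2$, where the $R$ columns $(y^1_a,\dots,y^r_a)$ are independent samples from $\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\Omega=[r-1]$ and $p=1/(r-1)$. Sample $T\sim\nu^*$, put the symbol $1$ on the coordinates in $T$, and put independent uniform symbols from $\Omega\setminus\{1\}$ on the others. This distribution is pairwise independent with uniform marginals, and it always contains a $1$. Let $\omega$ be its mixture with the uniform distribution on $\Omega^r$, where the latter has weight $\eps/2$.

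The hypergraph has vertex set $U'\times\Omega^R$, and $k$ is a $p$ fraction of the vertices. To sample an edge, pick a random $u\in U$, independent random neighbors $v_1,\dots,v_r$, and $y^1,\dots,y^r$ as above. The edge is $\{(v_j,\,y^j\circ\pi_{uv_j}):j\in[r]\}$, and its weight is its probability.

(Completeness) If $\ell$ has value at least $1-\zeta$, then the $k$ vertices $(v,y)$ with $y_{\ell(v)}=1$ cover weight at least $1-\eps/2-r\zeta$.

(Soundness) Given $k$ vertices, let $F_v(y)$ indicate that $(v,y)$ is not chosen, and let $g_u(y)=\EE_{v\sim u}F_v(y\circ\pi_{uv})$. The uncovered weight is $\EE_u\EE\prod_jg_u(y^j)$. Suppose that $g_u$ has a coordinate $a$ of degree-$d$ influence above $\tau$. By convexity, at least a $\tau/2$ fraction of the neighbors $v$ of $u$ have degree-$d$ influence at least $\tau/2$ on coordinate $\pi_{uv}^{-1}(a)$. Each $F_v$ has at most $2d/\tau$ such coordinates. Label $u$ by $a$, and label each $v$ by a random one of these coordinates. If an $\eps/2$ fraction of all $u$ were of this kind, the expected value of the labeling would be at least $\eps\tau^2/(8d)$, which exceeds $\zeta$ when $\zeta$ is small. So, if the instance has value at most $\zeta$, Mossel's theorem and Jensen's inequality show that the uncovered weight is at least
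\[
\EE_u(\EE g_u)^r-\eps\ge(1-p)^r-\eps=1-\alpha_r-\eps .
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\begin{thebibliography}{KKMO07}

\bibitem[AL24]{AL24} Aditya Anand and Euiwoong Lee. Separating $k$-median from the supplier version. arXiv:2401.13819, 2024.

\bibitem[AM09]{AM09} Per Austrin and Elchanan Mossel. Approximation resistant predicates from pairwise independence. \emph{Computational Complexity}, 18(2):249--271, 2009.

\bibitem[AS99]{AS99} Alexander A. Ageev and Maxim Sviridenko. Approximation algorithms for maximum coverage and max cut with given sizes of parts. In \emph{IPCO}, pages 17--30, 1999.

\bibitem[AS04]{AS04} Alexander A. Ageev and Maxim Sviridenko. Pipage rounding: A new method of constructing algorithms with proven performance guarantee. \emph{Journal of Combinatorial Optimization}, 8:307--328, 2004.

\bibitem[AS19]{AS19} Per Austrin and Aleksa Stankovi\'c. Global cardinality constraints make approximating some Max-2-CSPs harder. In \emph{APPROX/RANDOM}, pages 24:1--24:17, 2019.

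\bibitem[BHM08]{BHM08} Markus Bl\"aser, Thomas Heynen, and Bodo Manthey. Adding cardinality constraints to integer programs with applications to maximum satisfiability. \emph{Information Processing Letters}, 105(5):194--198, 2008.

\bibitem[BRS11]{BRS11} Boaz Barak, Prasad Raghavendra, and David Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, pages 472--481, 2011.

\bibitem[CKL22]{CKL22} Vincent Cohen-Addad, Karthik C. S., and Euiwoong Lee. Johnson Coverage Hypothesis: Inapproximability of $k$-means and $k$-median in $\ell_p$-metrics. In \emph{SODA}, 2022. arXiv:2111.10912.

\bibitem[Fei98]{Fei98} Uriel Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem[FL01]{FL01} Uriel Feige and Michael Langberg. Approximation algorithms for maximization problems arising in graph partitioning. \emph{Journal of Algorithms}, 41(2):174--211, 2001.

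\bibitem[FL06]{FL06} Uriel Feige and Michael Langberg. The $\mathrm{RPR}^2$ rounding technique for semidefinite programs. \emph{Journal of Algorithms}, 60(1):1--23, 2006.

\bibitem[Kho02]{Kho02} Subhash Khot. On the power of unique 2-prover 1-round games. In \emph{STOC}, pages 767--775, 2002.

\bibitem[KKMO07]{KKMO07} Subhash Khot, Guy Kindler, Elchanan Mossel, and Ryan O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM Journal on Computing}, 37(1):319--357, 2007.

\bibitem[KR08]{KR08} Subhash Khot and Oded Regev. Vertex cover might be hard to approximate to within $2-\eps$. \emph{Journal of Computer and System Sciences}, 74(3):335--349, 2008.

\bibitem[Man19]{Man19} Pasin Manurangsi. A note on Max $k$-Vertex Cover: Faster FPT-AS, smaller approximate kernel and improved approximation. In \emph{SOSA}, pages 15:1--15:21, 2019.

\bibitem[Man25]{Man25} Pasin Manurangsi. Improved FPT approximation scheme and approximate kernel for biclique-free Max $k$-Weight SAT: Greedy strikes back. \emph{Theoretical Computer Science}, 1028:115033, 2025.

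\bibitem[Mos10]{Mos10} Elchanan Mossel. Gaussian bounds for noise correlation of functions. \emph{Geometric and Functional Analysis}, 19(6):1713--1756, 2010.

\bibitem[MPV25]{MPV25} Yury Makarychev, Madhusudhan Reddy Pittu, and Ali Vakilian. Max-Cut with multiple cardinality constraints. arXiv preprint, July 2025.

\bibitem[NWF78]{NWF78} George L. Nemhauser, Laurence A. Wolsey, and Marshall L. Fisher. An analysis of approximations for maximizing submodular set functions---I. \emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem[OAI26]{OAI26} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[RT12]{RT12} Prasad Raghavendra and Ning Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, pages 373--387, 2012.

\bibitem[SF17]{SF17} Piotr Skowron and Piotr Faliszewski. Chamberlin--Courant rule with approval ballots: Approximating the MaxCover problem with bounded frequencies in FPT time. \emph{Journal of Artificial Intelligence Research}, 60:687--716, 2017.

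\bibitem[Svi01]{Svi01} Maxim Sviridenko. Best possible approximation algorithm for MAX SAT with cardinality constraint. \emph{Algorithmica}, 30(3):398--405, 2001.

\bibitem[Zwi99]{Zwi99} Uri Zwick. Outward rotations: A tool for rounding solutions of semidefinite programming relaxations, with applications to MAX CUT and other problems. In \emph{STOC}, pages 679--687, 1999.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
Write $t=t(x)$, $\gamma=\gamma(x)\sqrt\theta$, and $t'=(t-\gamma g)/\sqrt{1-\gamma^2}$, so that $Y(g)=\Phi(-t')$. By~\eqref{eq:gammat}, $\gamma t=\sqrt\tau+o(1)=O(1)$. By~\ref{g:mills}, $\varphi(t)=O(tp)$.

(a) We have $t'^2\ge t^2-2\gamma tg$, so $\varphi(t')\le\varphi(t)e^{\gamma tg}$. Also $|t'|\le2(t+|g|)$. For $1\le j\le3$, it follows that
\[
|Y^{(j)}(g)|=O\big(\gamma^j(1+|t'|)^{j-1}\varphi(t')\big)=O\big((\gamma t)^jp\,(1+|g|)^2e^{\gamma t|g|}\big).
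\]
By~\ref{g:cov}, $\EE Y^2\le x^2+\EE Y'^2=O(p^2)$.

(b) For $g$ in a bounded interval, $t'=t+O(1/t)$ and $t'^2=t^2-2\gamma tg+\gamma^2t^2+o(1)$. By~\ref{g:mills},
\[
Y(g)/x=(1+o(1))\,e^{(t^2-t'^2)/2}=Q_\tau(g)+o(1)
\]
uniformly on that interval. Both $Y(G)/x$ and $Q_\tau(G)$ are non-negative with mean $1$, so their $L_1$ distance is $2\EE(Q_\tau-Y/x)_+$. This tends to zero, because $\tau$ is bounded and so the $Q_\tau$ are uniformly integrable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lognormal}]
Let $w=zQ_\tau(G)$ and $M(\tau)=\EE e^{-w}$. Then $\EE w=z$ and $M(0)=e^{-z}$. Viewing $Q_\tau$ as a geometric Brownian motion at time $\tau$, It\^o's formula gives $M'(\tau)=\frac12\EE[w^2e^{-w}]$.

\emph{Case $z<3/4$.} Since $we^{-w}\le1/e$, we have $M'\le z/(2e)$. With $\tau=2e^{1-z}s/z$, this gives $M(\tau)\le e^{-z}(1+s)$. Hence $h(z,s)\ge s-\ln(1+s)$.

\emph{Case $z\ge3/4$.} The function $\psi(y)=(y+z)e^{-y}$ increases for $y<1-z$ and decreases for $y>1-z$. We have $1-z<z$. Also $\psi(0)>\psi(z)$, because $z>\ln2$. So $\psi(y)>\psi(z)$ for $0\le y<z$, and $\psi(y)<\psi(z)$ for $y>z$. Equivalently,
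\[
(y^2-z^2)e^{-y}<2ze^{-z}(y-z)\qquad\text{for all }y\ge0,\ y\ne z.
\]
Taking $y=w$ and averaging gives $M'(\tau)<\frac{z^2}2M(\tau)$ for $\tau>0$. Thus $M(\tau)<e^{-z+z^2\tau/2}=e^{-z+s}$ for $s>0$, that is, $h(z,s)>0$. Also $h(z,0)=0$. The function $h$ is continuous on the compact set $\{3/4\le z\le7,\ s_0\le s\le z\}$, so it is bounded away from zero there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
For $z\le1/7$ and for $z\ge7$, we have $2z\le\frac7{18}(z-1)^2$. For $z\in[3/4,7]$, the left side of the first inequality is zero. For $z\in[1/7,3/4]$, write $\sqrt{ze^{1-z}}=e^{-\ell/2}$, where
\[
\ell=z-1-\ln z=\int_z^1\frac{1-y}{y}\,dy<\frac{(1-z)^2}{2z}.
\]
Then $2z(1-e^{-\ell/2})\le z\ell<\frac12(1-z)^2$, and compactness gives $\zeta_0$.

If $f(z)<1$, then $z<3/4$ or $z>7$. In that case $f(z)\le\sqrt{\frac34e^{1/4}}<0.99$ and $zf(z)\in[0,1]$, so $|zf(z)-1|\le1\le4|z-1|$. If $f(z)=1$, the last claim is trivial.
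\end{proof}

\end{document}
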